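\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SLE}{\operatorname{SLE}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{A short derivation of the almost sure\\ multifractal spectrum of SLE}
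\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ map the unit disk conformally onto one side of a chordal $\SLE_\kappa$ curve, $\kappa\le4$. Gwynne, Miller and Sun found the almost sure Hausdorff dimension of the set of boundary points $x$ at which $|\phi'((1-\ep)x)|=\ep^{-s+o(1)}$, and that of its image under $\phi$. We give a short, self-contained proof of their theorem. The one-point and two-point estimates both come from one exponential martingale of the reverse Loewner flow, evaluated at one, two or three points. The argument does not use the Gaussian free field, imaginary geometry or the reversibility of SLE. We also compute the exponent at the two endpoints of the curve for $\kappa<4$, which leads to a minor correction of the statement for small $\kappa$.
\end{abstract}

\tableofcontents

\section{Introduction}

Schramm's $\SLE_\kappa$ curves \cite{Sch} are the conformally invariant random curves that appear as scaling limits of interfaces in critical planar models. They are fractal, and the derivative of a conformal map onto one side of such a curve blows up or decays at a rate that varies from one boundary point to another. The multifractal spectrum records the Hausdorff dimension of the set of points at which each rate occurs. We refer to \cite{Mak} for its relation to harmonic measure and to integral means.

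The spectrum of $\SLE_\kappa$ was predicted by Duplantier \cite{Dup} by quantum gravity methods. Rohde and Schramm \cite{RS} introduced the reverse Loewner flow as a way to estimate moments of the derivative, and Beliaev and Smirnov \cite{BS} computed the average integral means spectrum. An almost sure result also requires control of correlations. Beffara \cite{Bef} obtained such control for the dimension of the curve. Lawler \cite{Law} developed second moment estimates for the reverse flow, which led to the almost sure spectrum at the tip, due to Johansson Viklund and Lawler \cite{JVL}. Spectra at the points where the curve meets the domain boundary are computed in \cite{ABV,Schoug}.

Duplantier's prediction was proved by Gwynne, Miller and Sun \cite{GMS}. Theirs is the only proof we know of; see \cite{DGS} for a recent account of the history. They first prove a one-point estimate for the reverse flow, using a coupling with the free boundary Gaussian free field. They then transfer it to the forward maps, and from there to the curve grown from both of its ends. Their two-point estimate uses nested pockets, bounded by flow lines of a second free field, to produce approximate independence.

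The purpose of this article is to show that no independence is needed. We work with the time-one map of the reverse flow, for which an exact many-point identity is available from It\^o's formula. The two-point estimate is a consequence of this identity, applied with a third point of \emph{negative} weight placed at the scale where the two given points separate. Apart from textbook analysis and probability, our only input is that $\SLE_\kappa$ is a simple transient curve when $\kappa\le 4$ \cite{RS}.

\subsection{The multifractal spectrum sets}

Throughout, a conformal map is an injective holomorphic function. Let $F$ be a conformal map on a disk or half-plane, and let $x$ be a boundary point with inward unit normal $\mathbf n$. The \emph{upper exponent} of $F$ at $x$ is
\[
\ol\sigma_F(x):=\limsup_{\ep\to0}\frac{\log|F'(x+\ep\mathbf n)|}{-\log\ep}.
\]
When the limit exists, we call it the \emph{exponent} and denote it by $\sigma_F(x)$. For a conformal map $\phi$ from the unit disk $\bD$ onto a Jordan domain $D$, we set, as in \cite{GMS},
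\[
\wt\Theta^s(D):=\{\sigma_\phi=s\},\qquad
\wt\Theta^{s;\ge}(D):=\{\ol\sigma_\phi\ge s\},\qquad
\wt\Theta^{s;\le}(D):=\{\ol\sigma_\phi\le s\}.
\]
These are subsets of $\partial\bD$. Their images under $\phi$ are denoted by $\Theta^s(D)$, $\Theta^{s;\ge}(D)$ and $\Theta^{s;\le}(D)$. We write $\dimH$ for Hausdorff dimension, with $\dimH\emptyset=0$.

\subsection{Main result}

Fix $\kappa\in(0,4]$ and define
\[
\wt\xi(s):=1-\frac{(4+\kappa)^2s^2}{8\kappa(1+s)},\qquad
\xi(s):=\frac{\wt\xi(s)}{1-s},\qquad
s_\pm:=\frac{4\kappa\pm2\sqrt{2\kappa(2+\kappa)(8+\kappa)}}{(4+\kappa)^2}.
\]
We have $-1<s_-<0<\kappa/4\le s_+\le1$, and $s_+=1$ only for $\kappa=4$. On $(-1,\infty)$ the function $\wt\xi$ is positive between $s_-$ and $s_+$ and negative outside $[s_-,s_+]$.

\begin{thm}\label{thm:main}
Let $\eta$ be a chordal $\SLE_\kappa$ in $\bD$ from $-i$ to $i$, and let $D_\eta$ be the component of $\bD\setminus\eta$ that has $1$ on its boundary. For each $s\in(-1,1)$, almost surely,
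\begin{align*}
\dimH\wt\Theta^s(D_\eta)&=\dimH\wt\Theta^{s;\ge}(D_\eta)=\wt\xi(s) &&\text{if } 0\le s\le s_+,\\
\dimH\wt\Theta^s(D_\eta)&=\dimH\wt\Theta^{s;\le}(D_\eta)=\wt\xi(s) &&\text{if } s_-\le s\le0,\\
\dimH\Theta^s(D_\eta)&=\dimH\Theta^{s;\ge}(D_\eta)=\xi(s) &&\text{if } \kappa/4\le s\le s_+,\\
\dimH\Theta^s(D_\eta)&=\dimH\Theta^{s;\le}(D_\eta)=\xi(s) &&\text{if } s_-\le s\le\kappa/4.
\end{align*}
Furthermore, almost surely $\wt\Theta^s(D_\eta)=\Theta^s(D_\eta)=\emptyset$ for all $s\notin[s_-,s_+]$, with exactly one exception: if $\kappa<9-\sqrt{73}\approx0.456$ and $s=4/(8-\kappa)$, then $\Theta^s(D_\eta)=\{-i,i\}$.
\end{thm}

\begin{remark}
This is \cite[Theorem~1.1]{GMS}, except that the last assertion is stated there with no exception. The covering argument in \cite[Section~5.1]{GMS} concerns points away from the ends of the curve. We show in Appendix~\ref{sec:ends} that the exponent at each end is $4/(8-\kappa)$ when $\kappa<4$, so the exception cannot be removed. (As $\kappa\to0$ this tends to $1/2$, the exponent at a right-angled corner, while $s_+\to0$.) No dimension is affected.
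\end{remark}

\subsection{Outline}

Let $g$ be the time-one map of the reverse flow. Section~\ref{sec:prelim} reduces the theorem to statements about $g$. It also recalls an explicit random function $h(z)$ and kernel $K(z,w)$, built from $g$, for which
\begin{equation}\label{eq:identity}
\bE\exp\Big(\sum_j a_jh(z_j)-\frac12\sum_{j,l}a_ja_lK(z_j,z_l)\Big)=1
\end{equation}
for any finitely many points $z_j$ of the upper half-plane $\bH$ and real weights $a_j$. The calculation behind \eqref{eq:identity} is due to Sheffield \cite{She}; see also Duplantier and Sheffield \cite{DS}. The case of one point is the martingale of \cite{Law} that is used in \cite[Section~3]{GMS}.

If $K$ were deterministic, \eqref{eq:identity} would say that $h$ is Gaussian with covariance $K$. We could then follow Berestycki's treatment of Gaussian multiplicative chaos \cite{Ber}: weight by an exponential of $h$, keep only the points that behave typically at every scale, and bound a second moment. We do follow this scheme. What has to be added is a way to handle the randomness of $K$, which depends on the distances $|g(z)-g(w)|$.

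In Section~\ref{sec:one} we use \eqref{eq:identity} with two points on a vertical line. Under the weighted law it gives a relation between $|g'|$ and distances along the image of that line. Since distances are in turn controlled by $|g'|$, the relation is a discrete differential inequality, and solving it determines both quantities. Section~\ref{sec:upper} proves the upper bounds by the usual first moment argument, as in \cite[Section~5.1]{GMS}. In Section~\ref{sec:two} we use \eqref{eq:identity} with weights $(a,a,-a)$ to get the two-point estimate; the third weight replaces the Gaussian tail bound of \cite{Ber}. Section~\ref{sec:lower} completes the proof. The sets on the curve require no separate probabilistic estimates, because a deterministic lemma converts dimensions on the circle into dimensions on the curve.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation, proves the deterministic facts we need about exponents, and introduces the forward and reverse flows.

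\subsection{Notation and distortion estimates}

We write $A\preceq B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\preceq B\preceq A$. Constants, including those in $O(\cdot)$, may depend on $\kappa$, $s$ and other fixed parameters, but never on the points or scales under consideration. The open disk with center $z$ and radius $r$ is $B_r(z)$. For $x\in\bR$ and an integer $k\ge0$, put
\[
x_k:=x+ie^{-k},\qquad r_k:=e^{-(1-s)k},\qquad \ell_k:=(k+1)^{2/3}.
\]

Given a conformal map $F$ on $\bH$, let $d_k(x):=e^{-k}|F'(x_k)|$. By the Koebe distortion theorem \cite[Chapter~1]{Pom}, the values of $|F'|$ at two points at bounded hyperbolic distance are comparable. So exponents can be computed along the sequence $x_k$, and $\sigma_F(x)=s$ means that $d_k(x)=r_ke^{o(k)}$. Moreover, for $|x-y|\le e^{-k}$,
\begin{equation}\label{eq:koebe1}
d_{k+1}(x)\asymp d_k(y)\asymp d_k(x),\qquad
|F(x_{k+1})-F(x_k)|+|F(y_k)-F(x_k)|\preceq d_k(x).
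\end{equation}
By the Koebe quarter theorem, the image of $B_{e^{-k}/2}(x_k)$ contains $B_{d_k(x)/8}(F(x_k))$. Since $F$ is injective, it follows that
\begin{equation}\label{eq:koebe2}
|F(y_n)-F(x_k)|\ge d_k(x)/8\qquad\text{for all } x,y\in\bR \text{ and } n>k.
\end{equation}

\subsection{Deterministic properties of the exponents}\label{sec:det}

Exponents and upper exponents do not depend on local coordinates. Indeed, let $\psi$ be conformal near the boundary point $x$, and suppose that it locally maps one disk or half-plane to another, taking boundary to boundary. If $\mathbf n'$ is the inward normal at $\psi(x)$, then $\psi(x+\ep\mathbf n)$ and $\psi(x)+\ep\mathbf n'$ stay at bounded hyperbolic distance as $\ep\to0$. Hence $F\circ\psi$ has the same exponents at $x$ as $F$ has at $\psi(x)$. Composing $F$ on the left with a map that is conformal near the boundary value of $F$ also has no effect.

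The next lemma is an elementary instance of the dimension distortion estimates that go back to Makarov; see \cite{Mak} and \cite[Chapter~10]{Pom}.

\begin{lem}\label{lem:dim}
Let $F$ be a conformal map on $\bH$ that extends continuously to $\bR$. Let $A\subset\bR$ and $s<1$.
\begin{enumerate}
\item[(i)] If $\ol\sigma_F\le s$ on $A$, then $\dimH F(A)\le(\dimH A)/(1-s)$.
\item[(ii)] If $\sigma_F=s$ on $A$, then $\dimH F(A)=(\dimH A)/(1-s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\delta\in(0,1-s)$. We prove bounds with an error that vanishes as $\delta\to0$. After splitting $A$ into countably many pieces, we may assume that $A$ has diameter at most $1$ and that $d_k(x)\preceq r_ke^{\delta k}$ uniformly in $x\in A$ and $k\ge0$. Summing \eqref{eq:koebe1} gives
\begin{equation}\label{eq:tail}
|F(x)-F(x_k)|\preceq r_ke^{\delta k},\qquad x\in A.
\end{equation}
If $x,y\in A$ and $e^{-k-1}<|x-y|\le e^{-k}$, then \eqref{eq:koebe1} and \eqref{eq:tail} give $|F(x)-F(y)|\preceq|x-y|^{1-s-\delta}$. Thus $\dimH F(A)\le(\dimH A)/(1-s-\delta)$, which proves (i).

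For (ii) we may also assume that $d_k(x)\succeq r_ke^{-\delta k}$. Let $U$ be a disk of radius $r_k$, and take an $e^{-k}$-separated subset of $A\cap F^{-1}(U)$. For $x$ in this subset the disks $B_{e^{-k}/2}(x_k)$ are disjoint, and hence so are the disks $B_{d_k(x)/8}(F(x_k))$. The latter have radii $\succeq r_ke^{-\delta k}$, and by \eqref{eq:tail} their centers lie within $O(r_ke^{\delta k})$ of the center of $U$. Comparing areas shows that there are $O(e^{4\delta k})$ of them. So $A\cap F^{-1}(U)$ can be covered by $O(e^{4\delta k})$ intervals of length $2e^{-k}$.

If $\beta>\dimH F(A)$, we can cover $F(A)$ by disks of radii $r_{k_j}$ with $\sum_j r_{k_j}^\beta$ arbitrarily small. The resulting intervals cover $A$, and the sum of their lengths raised to the power $(1-s)\beta+4\delta$ is $O(\sum_jr_{k_j}^\beta)$. Hence $\dimH A\le(1-s)\dimH F(A)+4\delta$.
\end{proof}

\subsection{Chordal SLE}\label{sec:sle}

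From now on $\eta$ denotes a chordal $\SLE_\kappa$ in $\bH$ from $0$ to $\infty$. Its centered Loewner maps $f_t:\bH\setminus\eta([0,t])\to\bH$ solve
\[
df_t(z)=\frac2{f_t(z)}\,dt-dW_t,\qquad f_0(z)=z,
\]
where $W=\sqrt\kappa B$ and $B$ is a standard Brownian motion. For $\kappa\le4$, almost surely $\eta$ is a simple curve, $\eta((0,\infty))\subset\bH$, and $\eta(t)\to\infty$ as $t\to\infty$ \cite[Theorems~5.1, 6.1 and~7.1]{RS}.

Let $\Phi$ be a conformal map from $\bH$ onto the right component of $\bH\setminus\eta$ that fixes $0$ and $\infty$. It extends to a homeomorphism of the closures, taking $(-\infty,0)$ onto $\eta((0,\infty))$ and $(0,\infty)$ onto itself. By Schwarz reflection it extends conformally to $\bC\setminus(-\infty,0]$. In particular $\sigma_\Phi=0$ on $(0,\infty)$.

To study $\Phi$ on $(-\infty,0)$, we use the maps
\[
F_t(z):=t^{-1/2}f_t^{-1}(t^{1/2}z),\qquad t>0.
\]
They extend continuously to $\bR$, and by Brownian scaling they all have the same law. For a map $F$ of this kind, let $J(F):=\{x>0:F(x)\in\bH\}$.

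\begin{lem}\label{lem:transfer}
Almost surely, for each $t>0$ there is a diffeomorphism from the interval $\Phi^{-1}(\eta((0,t)))$ onto $J(F_t)$ under which the exponents and upper exponents of $\Phi$ and of $F_t$ agree.
\end{lem}

\begin{proof}
The conformal map $\psi_t:=t^{-1/2}f_t\circ\Phi$ takes $\bH$ into $\bH$. It extends continuously to the interval $(\Phi^{-1}(\eta(t)),\infty)$, which it maps onto $(0,\infty)$. By Schwarz reflection it is conformal across this interval. Since $\Phi=t^{1/2}F_t\circ\psi_t$, the claim follows from the first paragraph of Section~\ref{sec:det}.
\end{proof}

\subsection{Martingales of the reverse flow}

The centered reverse flow is the solution of
\[
dg_t(z)=-\frac2{g_t(z)}\,dt-dW_t,\qquad g_0(z)=z\in\bH.
\]
Write $g:=g_1$. The maps $f_{1-t}\circ f_1^{-1}$, $0\le t\le1$, solve this equation with driving function $W_{1-t}-W_1$. So $g$ has the same law as each $F_t$ (cf.\ \cite[Lemma~3.1]{RS}).

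If $g_t(z)=Z_t=X_t+iY_t$, then
\begin{equation}\label{eq:XY}
dX_t=-\frac{2X_t}{|Z_t|^2}\,dt-dW_t,\qquad dY_t=\frac{2Y_t}{|Z_t|^2}\,dt.
\end{equation}
Consequently, for $t\le1$,
\begin{equation}\label{eq:apriori}
Y_0\le Y_t\le(Y_0^2+4)^{1/2},\qquad |X_t|\le|X_0|+2\max_{[0,1]}|W|.
\end{equation}
For the second bound, note that the drift of $X$ points toward $0$, and integrate from the last zero of $X$ before time $t$, or from time $0$ if there is none.

Let $Q:=2/\sqrt\kappa+\sqrt\kappa/2$ and define
\[
h(z):=Q\log|g'(z)|+\frac2{\sqrt\kappa}\log\Big|\frac{g(z)}z\Big|,\qquad
K(z,w):=\log\bigg|\frac{g(z)-g(w)}{z-w}\cdot\frac{g(z)-\ol{g(w)}}{z-\ol w}\bigg|.
\]
On the diagonal this is read as $K(z,z)=\log\big(|g'(z)|\im g(z)/\im z\big)$.

\begin{lem}[\cite{She,DS}]\label{lem:mart}
Let $v_t(z):=-\re(2/g_t(z))$. Then
\[
h(z)=\int_0^1v_t(z)\,dB_t,\qquad K(z,w)=\int_0^1v_t(z)v_t(w)\,dt.
\]
In particular \eqref{eq:identity} holds, and $K(x_k,x_k)\le2(k+1)$ for all $x\in\bR$ and $k\ge0$.
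\end{lem}

\begin{proof}
It\^o's formula gives
\[
d\log g_t=-\frac{Q\sqrt\kappa}{g_t^2}\,dt-\frac{\sqrt\kappa}{g_t}\,dB_t,\qquad
d\log g_t'=\frac2{g_t^2}\,dt,\qquad
d\log\big(g_t(z)-g_t(w)\big)=\frac{2\,dt}{g_t(z)g_t(w)}.
\]
The first two equations give the formula for $h$. The third also holds with $\ol{g_t(w)}$ in place of $g_t(w)$, and adding the real parts of the two versions gives the formula for $K$. The random variable in \eqref{eq:identity} is therefore the time-one value of the stochastic exponential of $\int\sum_ja_jv_t(z_j)\,dB_t$. It has mean one because $|v_t(z)|\le2/\im z$. Finally $v_t(z)^2\le4/|Z_t|^2=2\,\partial_t\log Y_t$, so \eqref{eq:apriori} gives $K(x_k,x_k)\le2k+\log5$.
\end{proof}

\section{One-point estimates}\label{sec:one}

In this section we estimate the behavior of $g'$ above a single real point. From here on, $d_k(x)=e^{-k}|g'(x_k)|$. For $s>-1$, let
\[
a:=\frac{Qs}{1+s},\qquad \alpha:=1-\wt\xi(s)=\frac{Q^2s^2}{2(1+s)},\qquad
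M(z):=\exp\Big(ah(z)-\frac{a^2}2K(z,z)\Big).
\]
Then $\bE M(z)=1$ by \eqref{eq:identity}, and
\begin{equation}\label{eq:algebra}
aQs=a^2(1+s)=2\alpha.
\end{equation}
For $R>1$, let $H_R:=\{w:\im w\ge1/R,\ |w|\le R\}$. Let $E_n(x)$ be the event that
\begin{equation}\label{eq:good}
g(x_k)\in H_R\quad\text{and}\quad\big|\log|g'(x_k)|-sk\big|\le R\ell_k\qquad\text{for all }0\le k\le n.
\end{equation}

\begin{prop}\label{prop:one}
\leavevmode
\begin{enumerate}
\item[(i)] Let $s>-1$ and $R>1$. Uniformly in $x\in[1/R,R]$ and $k\ge0$,
\begin{equation}\label{eq:oneupper}
\bP\Big(g(x_k)\in H_R,\ \ s\big(\log|g'(x_k)|-sk\big)\ge0\Big)\preceq e^{-\alpha k}.
\end{equation}
\item[(ii)] Let $s\in(-1,1)$. There exist $R>1$, a nondegenerate compact interval $I\subset[1/R,1]$ and an integer $n_0$ such that, uniformly in $x\in I$ and $n\ge n_0$,
\[
\bE\big[M(x_n)\one_{E_n(x)}\big]\succeq1.
\]
\end{enumerate}
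\end{prop}

Part (i) is Markov's inequality. For part (ii) we work under the weighted law $d\bP_z:=M(z)\,d\bP$. We show in Section~\ref{sec:bulk} that $g(z)$ has a good chance to lie in the bulk, and in Section~\ref{sec:deriv} that the derivative is then typically of the right size at every scale.

\subsection{Upper bound}

If $x\in[1/R,R]$ and $g(x_k)\in H_R$, then the definitions of $h$ and $K$ give
\begin{equation}\label{eq:hK}
h(x_k)=Q\log|g'(x_k)|+O(1),\qquad K(x_k,x_k)=\log|g'(x_k)|+k+O(1).
\end{equation}
By \eqref{eq:algebra}, it follows that
\begin{equation}\label{eq:M}
\log M(x_k)=\alpha k+a(Q-a/2)\big(\log|g'(x_k)|-sk\big)+O(1).
\end{equation}
Since $a<Q$, the coefficient $a(Q-a/2)$ has the sign of $s$. Hence $M(x_k)\succeq e^{\alpha k}$ on the event in \eqref{eq:oneupper}, and Proposition~\ref{prop:one}(i) follows from $\bE M(x_k)=1$.\qed

\subsection{Reaching the bulk under the weighted law}\label{sec:bulk}

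For the rest of this section we assume that $s\in(-1,1)$.

\begin{lem}\label{lem:bulk}
There exist $b,c\in(0,1)$ and $R_0>1$ such that, for all $z\in\bH$ with $|z|\le b$,
\[
\bP_z\Big(\im g(z)\ge1/R_0,\ \ \sup_{w\in\bH,\,|w|\le2}|g(w)|\le R_0\Big)\ge c.
\]
\end{lem}

\begin{proof}
Let $|z|\le1$ and write $g_t(z)=Z_t=X_t+iY_t$. Put $\rho:=2a\sqrt\kappa$. Since $s<1$, we have $a<Q/2$, that is, $\rho<2+\kappa/2$. By Lemma~\ref{lem:mart} and Girsanov's theorem,
\begin{equation}\label{eq:girsanov}
dW_t=\sqrt\kappa\,d\wt B_t-\rho\,\frac{X_t}{|Z_t|^2}\,dt,\qquad t\le1,
\end{equation}
where $\wt B$ is a Brownian motion under $\bP_z$. Choose $p\in(0,1)$ so small that $\delta:=2+\kappa/2-\rho-p\kappa/2>0$, and put $A:=(\delta+2+\kappa/2)/2$. By \eqref{eq:XY} and It\^o's formula, the drift of $|Z_t|^p$ under $\bP_z$ is
\[
p|Z_t|^{p-2}\Big(-\delta+2A\frac{Y_t^2}{|Z_t|^2}\Big)\le-p\delta|Z_t|^{p-2}+A\,\partial_t(Y_t^p).
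\]
Here we used $(Y_t/|Z_t|)^2\le(Y_t/|Z_t|)^p$ and $\partial_t(Y_t^p)=2pY_t^p/|Z_t|^2$. The martingale part has a bounded integrand, since $|Z_t|\ge\im z$. Also $Y_t^p\le3$ by \eqref{eq:apriori}. So for $t\le1$,
\begin{equation}\label{eq:lyap}
\bE_z|Z_t|^p+p\delta\int_0^t\bE_z|Z_u|^{p-2}\,du\le|z|^p+A\,\bE_zY_t^p\le C_0:=1+3A.
\end{equation}

We draw two conclusions. First, $\bE_z|Z_u|^p\le C_0$, so Jensen's inequality gives $\bE_z|Z_u|^{p-2}\ge C_0^{1-2/p}$. Substituting this into \eqref{eq:lyap} yields
\[
A\,\bE_zY_1^p\ge p\delta C_0^{1-2/p}-|z|^p.
\]
If $|z|\le b$ with $b$ small enough, the right side is bounded below by a positive constant. Since $Y_1^p\le3$, there is then a constant $c>0$ with $\bP_z(Y_1\ge c)\ge2c$.

Second, $|X_t|/|Z_t|^2\le|Z_t|^{-1}\le1+|Z_t|^{p-2}$. So \eqref{eq:girsanov} and \eqref{eq:lyap} give $\bE_z\max_{[0,1]}|W|\preceq1$. By \eqref{eq:apriori} and Markov's inequality, for large $R_0\ge1/c$ the supremum in the statement exceeds $R_0$ with $\bP_z$-probability at most $c$.
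\end{proof}

\subsection{Control of the derivative at every scale}\label{sec:deriv}

\begin{proof}[Proof of Proposition~\ref{prop:one}(ii)]
Take $b,c,R_0$ from Lemma~\ref{lem:bulk}. Let $I:=[b/4,b/2]$ and choose $n_0$ with $e^{-n_0}\le b/2$. Fix $x\in I$ and $n\ge n_0$. We must bound $\bP_{x_n}(E_n(x))$ from below.

\emph{Step 1: a relation at each scale.} For $0\le k<n$, let $N_k:=h(x_k)-aK(x_k,x_n)$. The identity \eqref{eq:identity}, with weight $a$ at $x_n$ and weight $\lambda\in\bR$ at $x_k$, says that
\[
\bE_{x_n}\exp\Big(\lambda N_k-\frac{\lambda^2}2K(x_k,x_k)\Big)=1.
\]
By Lemma~\ref{lem:mart}, $\bE_{x_n}e^{\lambda N_k}\le e^{\lambda^2(k+1)}$. Hence $\bP_{x_n}(|N_k|>L\ell_k)\le2\exp(-L^2(k+1)^{1/3}/4)$. Fix $L$ so that the sum of these bounds over $k\ge0$ is at most $c/2$. By Lemma~\ref{lem:bulk}, with $\bP_{x_n}$-probability at least $c/2$ we have
\begin{equation}\label{eq:event}
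g(x_n)\in H_{R_0},\qquad |g(x_k)|\le R_0\ \text{ and }\ |N_k|\le L\ell_k\quad\text{for all }0\le k<n.
\end{equation}
It remains to show that \eqref{eq:event} implies $E_n(x)$ when $R$ is a large constant. This part of the proof is deterministic.

Write $d_k=d_k(x)$ and set
\[
\theta:=\frac aQ=\frac s{1+s}<\frac12,\qquad D_k:=\min\Big(|g(x_k)-g(x_n)|,\ \frac1{2R_0}\Big).
\]
For $k<n$ we have $|x_k-x_n|\asymp|x_k-\ol{x_n}|\asymp e^{-k}$. By \eqref{eq:event}, also $|g(x_k)-g(x_n)|\asymp D_k$ and $|g(x_k)-\ol{g(x_n)}|\asymp1$. Thus $K(x_k,x_n)=\log D_k+2k+O(1)$. Since $|x_k|\asymp1$, the bound on $N_k/Q$ reads
\[
\log d_k+k+\frac4{4+\kappa}\log|g(x_k)|=\theta(\log D_k+2k)+O(\ell_k).
\]
Because $1-2\theta=(1-s)(1-\theta)$, this is the same as
\begin{equation}\label{eq:relation}
|g(x_k)|^{4/(4+\kappa)}\,D_k^{-\theta}d_k=r_k^{1-\theta}e^{O(\ell_k)},\qquad 0\le k<n.
\end{equation}

\emph{Step 2: upper bound for the distances.} We claim that
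\begin{equation}\label{eq:increment}
D_k^{1-\theta}-D_{k+1}^{1-\theta}\le r_k^{1-\theta}e^{O(\ell_k)},\qquad 0\le k<n.
\end{equation}
We may assume that $D_{k+1}<D_k$. Then $D_{k+1}<1/(2R_0)$, so $\im g(x_{k+1})\ge1/(2R_0)$. By Harnack's inequality, $|g(x_k)|\ge\im g(x_k)\succeq1$. Next, $D_k-D_{k+1}\preceq d_k$ by \eqref{eq:koebe1}. Since $1-t^{1-\theta}\le\max(1,1-\theta)(1-t)$ for $t\in[0,1]$, we get
\[
D_k^{1-\theta}-D_{k+1}^{1-\theta}\preceq D_k^{-\theta}(D_k-D_{k+1})\preceq D_k^{-\theta}d_k.
\]
So \eqref{eq:increment} follows from \eqref{eq:relation}.

Now sum \eqref{eq:increment} from $k$ to $n-1$. We have $D_n=0$, the sequence $r_j^{1-\theta}$ decays geometrically, and $\ell_{k+j}\le\ell_k+\ell_j$. Therefore
\begin{equation}\label{eq:Dupper}
D_k\le r_ke^{O(\ell_k)}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:Dupper} there is a constant $k_0$ such that $D_k<1/(2R_0)$, and hence $\im g(x_k)\ge1/(2R_0)$, whenever $k_0\le k\le n$. For $k<k_0$ we have $\im g(x_k)\ge e^{-k_0}$ by \eqref{eq:apriori}. So $g(x_k)\in H_R$ for all $k\le n$ if $R$ is large, and \eqref{eq:relation} becomes
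\begin{equation}\label{eq:relation2}
d_k=D_k^\theta r_k^{1-\theta}e^{O(\ell_k)},\qquad 0\le k<n.
\end{equation}
By \eqref{eq:koebe2} we have $d_k\preceq D_k$, so \eqref{eq:relation2} gives $r_k\le D_ke^{O(\ell_k)}$. Together with \eqref{eq:Dupper}, this shows that $D_k=r_ke^{O(\ell_k)}$. A second use of \eqref{eq:relation2} gives $d_k=r_ke^{O(\ell_k)}$ for $k<n$, and \eqref{eq:koebe1} extends this to $k=n$. This is the second condition in \eqref{eq:good}. We finally enlarge $R$ so that $I\subset[1/R,1]$.
\end{proof}

\section{Upper bounds for the multifractal spectrum}\label{sec:upper}

Here we deduce all of the upper bounds in Theorem~\ref{thm:main} from Proposition~\ref{prop:one}(i) and Lemma~\ref{lem:dim}(i).

\begin{prop}\label{prop:upper}
Almost surely, $\ol\sigma_\Phi(x)\in[s_-,s_+]$ for every $x\in\bR\setminus\{0\}$, and the following holds for every interval $[u,v]\subset[s_-,s_+]$. The set $A:=\{x\in\bR\setminus\{0\}:\ol\sigma_\Phi(x)\in[u,v]\}$ satisfies
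\begin{equation}\label{eq:upper}
\dimH A\le\max_{[u,v]}\wt\xi,\qquad\text{and if $v<1$, then}\quad\dimH\Phi(A)\le\max_{[u,v]}\xi.
\end{equation}
\end{prop}

\begin{proof}
Fix a rational $s>-1$ with $s\ne0$, and an integer $R>1$. Let $\mathcal N_k$ be the set of points of $e^{-k}\bZ\cap[1/R,R]$ at which the event in \eqref{eq:oneupper} occurs. Then $\bE\,\#\mathcal N_k\preceq e^{\wt\xi(s)k}$, so almost surely
\[
\sum_ke^{-\beta k}\,\#\mathcal N_k<\infty\qquad\text{for all }\beta>\wt\xi(s).
\]
Let $\mathcal L_R$ be the set of real points that lie within $e^{-k}$ of $\mathcal N_k$ for infinitely many $k$. It follows that $\dimH\mathcal L_R\le\wt\xi(s)$ if $\wt\xi(s)\ge0$. Taking $\beta=0$ shows that $\mathcal L_R=\emptyset$ if $\wt\xi(s)<0$.

By \eqref{eq:koebe1} and the continuity of $g$ up to $\bR$, every $x\in J(g)$ with $s(\ol\sigma_g(x)-s)>0$ belongs to $\mathcal L_R$ for some $R$. The same argument applies to each of $F_1,F_2,\dots$ in place of $g$. By Lemma~\ref{lem:transfer}, and since $\sigma_\Phi=0$ on $(0,\infty)$, the set
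\[
\{x\ne0:s(\ol\sigma_\Phi(x)-s)>0\}
\]
almost surely has dimension at most $\wt\xi(s)$ if $s\in[s_-,s_+]$, and is empty otherwise. This holds for all rational $s$ as above simultaneously.

Letting $s\downarrow s_+$ and $s\uparrow s_-$ proves the first assertion. For the first bound in \eqref{eq:upper}, let $s\uparrow u$ if $u>0$ and $s\downarrow v$ if $v<0$. If $0\in[u,v]$ there is nothing to prove, since $\wt\xi(0)=1$. For the second bound, divide $[u,v]$ into finitely many short intervals $[u',v']$. By the first bound and Lemma~\ref{lem:dim}(i), the corresponding part of $\Phi(A)$ has dimension at most $(\max_{[u',v']}\wt\xi)/(1-v')$. Now let the mesh tend to $0$.
\end{proof}

\section{Two-point estimate}\label{sec:two}

Fix $s\in(-1,1)$, and let $I$ and $R$ be as in Proposition~\ref{prop:one}(ii). The following estimate plays the role of \cite[Sections~6 and~7]{GMS}.

\begin{prop}\label{prop:two}
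For each $\delta>0$, uniformly in $n\ge0$ and in distinct $x,y\in I$,
\[
\bE\big[M(x_n)M(y_n)\one_{E_n(x)\cap E_n(y)}\big]\preceq|x-y|^{-\alpha-\delta}.
\]
\end{prop}

\begin{proof}
Choose $k\ge0$ with $e^{-k-1}<|x-y|\le e^{-k}$. It suffices to find a positive random variable $N$ of mean one such that
\begin{equation}\label{eq:domination}
M(x_n)M(y_n)\le Ne^{\alpha k+O(\ell_k)}\qquad\text{on }E_n(x)\cap E_n(y).
\end{equation}
If $k\ge n$, take $N=M(x_n)$ and apply \eqref{eq:M} to $M(y_n)$.

Suppose that $k<n$. Let $N$ be the random variable in \eqref{eq:identity} with weights $a,a,-a$ at the points $x_n,y_n,x_k$. Then
\begin{equation}\label{eq:ratio}
\log\frac{M(x_n)M(y_n)}N=ah(x_k)+\frac{a^2}2K(x_k,x_k)+a^2\big(K(x_n,y_n)-K(x_n,x_k)-K(y_n,x_k)\big).
\end{equation}
We estimate the right side on $E_n(x)\cap E_n(y)$. By \eqref{eq:hK} and \eqref{eq:algebra}, the first two terms add up to $3\alpha k+O(\ell_k)$.

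If $z,w$ are any two of the three points, then $|z-w|\asymp|z-\ol w|\asymp e^{-k}$ and $|g(z)-\ol{g(w)}|\asymp1$. Hence
\[
K(z,w)=(1+s)k+\log\frac{|g(z)-g(w)|}{r_k}+O(1).
\]
We apply \eqref{eq:koebe1} along the path that goes up from $x_n$ to $x_k$, across to $y_k$, and down to $y_n$. This gives
\[
|g(x_n)-g(y_n)|\preceq\sum_{j=k}^n\big(d_j(x)+d_j(y)\big)\le r_ke^{O(\ell_k)}.
\]
On the other hand, by \eqref{eq:koebe2}, both $|g(x_n)-g(x_k)|$ and $|g(y_n)-g(x_k)|$ are at least $d_k(x)/8=r_ke^{O(\ell_k)}$. So the last term of \eqref{eq:ratio} is at most $-a^2(1+s)k+O(\ell_k)=-2\alpha k+O(\ell_k)$. This proves \eqref{eq:domination}.
\end{proof}

\section{Lower bounds for the multifractal spectrum}\label{sec:lower}

We now combine Propositions~\ref{prop:one}(ii) and~\ref{prop:two} with the standard construction of a Frostman measure. As is customary for SLE (see, e.g., \cite{Bef}), scaling and Blumenthal's zero-one law then turn positive probability into probability one.

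\subsection{Lower bound on the real line}

\begin{prop}\label{prop:lower}
For each $s\in(s_-,s_+)$, almost surely $\dimH\{x<0:\sigma_\Phi(x)=s\}\ge\wt\xi(s)$.
\end{prop}

\begin{proof}
Fix $0<\beta<\wt\xi(s)=1-\alpha$. The sets $\mathcal P_n:=\{x\in I:E_n(x)\text{ occurs}\}$ are compact and decrease with $n$. By \eqref{eq:good}, every point $x$ of $\mathcal P:=\bigcap_n\mathcal P_n$ lies in $J(g)$ and has $\sigma_g(x)=s$. For $n\ge n_0$, define
\[
\nu_n(dx):=M(x_n)\one_{\mathcal P_n}(x)\,dx,\qquad
\mathcal I_n:=\iint\frac{\nu_n(dx)\,\nu_n(dy)}{|x-y|^\beta}.
\]
Proposition~\ref{prop:one}(ii) gives $\bE\nu_n(I)\succeq1$. Since $\alpha+\beta<1$, Proposition~\ref{prop:two} gives $\bE[\nu_n(I)^2]\le\bE\mathcal I_n\preceq1$. By the Paley--Zygmund and Markov inequalities, there are constants $C,c>0$ such that
\[
\bP\big(\nu_n(I)\ge1/C,\ \mathcal I_n\le C\big)\ge c\qquad\text{for all }n\ge n_0.
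\]
Let $\mathcal A$ be the event that these two inequalities hold for infinitely many $n$. Then $\bP(\mathcal A)\ge c$. On $\mathcal A$, a subsequence of the corresponding measures converges weakly to a nonzero finite measure carried by $\mathcal P$. By lower semicontinuity, its $\beta$-energy is at most $C$. A set that carries such a measure has dimension at least $\beta$ \cite[Theorem~4.27]{MP}. So $\dimH\mathcal P\ge\beta$ on $\mathcal A$.

The event $\mathcal A$ is a measurable condition on the map $g$ alone. Let $\mathcal A_t$ be the event that $F_t$ satisfies this condition. It has probability at least $c$, and it is determined by the driving function of $\eta$ on $[0,t]$. So the event that $\mathcal A_{1/j}$ occurs for infinitely many integers $j$ has probability at least $c$, and by Blumenthal's law it has probability one. By Lemma~\ref{lem:transfer}, each $\mathcal A_t$ implies that $\dimH\{x<0:\sigma_\Phi(x)=s\}\ge\beta$. Now let $\beta\uparrow\wt\xi(s)$ along a sequence.
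\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The M\"obius map $m(z):=i(z-i)/(z+i)$ takes $\bH$ onto $\bD$ and sends $0,1,\infty$ to $-i,1,i$. So we may take the curve in the theorem to be $m\circ\eta$. By Section~\ref{sec:det}, the choice of conformal map does not matter, and we take $\phi=m\circ\Phi\circ m^{-1}$. For $x\in\bR$, the exponents of $\phi$ at $m(x)$ are those of $\Phi$ at $x$. The map $m$ preserves dimension, and the points $\pm i$ do not affect it.

Proposition~\ref{prop:lower} and Lemma~\ref{lem:dim}(ii) show that, for $s\in(s_-,s_+)$, almost surely
\[
\dimH\wt\Theta^s(D_\eta)\ge\wt\xi(s),\qquad\dimH\Theta^s(D_\eta)\ge\xi(s).
\]
For $s\in\{s_-,s_+\}\cap(-1,1)$ these bounds are trivial, since the right sides vanish.

We have $\wt\Theta^s\subset\wt\Theta^{s;\ge}\cap\wt\Theta^{s;\le}$, and likewise for the images. So the four identities follow once we bound the larger sets from above. We compute
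\[
\wt\xi'(s)=-\frac{Q^2s(2+s)}{2(1+s)^2},\qquad
\xi'(s)=\frac{(s-\kappa/4)(s-4/\kappa)}{(1-s^2)^2}.
\]
Thus on $(-1,1)$ the function $\wt\xi$ increases up to $s=0$ and then decreases, and $\xi$ increases up to $s=\kappa/4$ and then decreases. The required bounds are therefore \eqref{eq:upper} with $[u,v]=[s,s_+]$ for the first and third lines of the theorem, and with $[u,v]=[s_-,s]$ for the second and fourth. In the third line the condition $v<1$ holds because $\kappa/4\le s<1$ forces $\kappa<4$.

Finally, by Proposition~\ref{prop:upper}, almost surely $\Theta^s(D_\eta)\subset\{-i,i\}$ for all $s\notin[s_-,s_+]$. These two points are treated in Proposition~\ref{prop:ends} below. For $\kappa=4$ their upper exponents lie in $[0,1]\subset[s_-,s_+]$. For $\kappa<4$ both have exponent $4/(8-\kappa)$, and
\[
\wt\xi\Big(\frac4{8-\kappa}\Big)=\frac{(4-\kappa)(18\kappa-\kappa^2-8)}{\kappa(8-\kappa)(12-\kappa)}
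\]
is negative exactly when $\kappa<9-\sqrt{73}$.\qed

\appendix

\section{The exponent at the endpoints}\label{sec:ends}

This appendix is needed only for the last sentence of Theorem~\ref{thm:main}. We keep the normalization $\phi=m\circ\Phi\circ m^{-1}$, which fixes $\pm i$.

\begin{prop}\label{prop:ends}
Almost surely $\ol\sigma_\phi(\pm i)\in[0,1]$. If $\kappa<4$, then almost surely $\sigma_\phi(\pm i)=4/(8-\kappa)$.
\end{prop}

\begin{proof}
In the charts $z\mapsto m(z)$ at $-i$ and $z\mapsto m(1/z)$ at $i$, the map $\phi$ becomes $\Phi$ and $\wh\Phi(z):=1/\Phi(1/z)$, respectively. Let $F$ be either of these. It is conformal on $\bC\setminus(-\infty,0]$, so the distortion theorem gives $|F'(\pm iu)|\asymp F'(u)$ for $u>0$. It is therefore enough to study $F'(u)$ as $u\downarrow0$.

The map $F$ takes $\bH$ into $\bH$, and it takes $(0,\infty)$ increasingly onto itself. By the Nevanlinna representation of holomorphic self-maps of $\bH$,
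\[
F'(u)=c_F+\int_{(-\infty,0]}\frac{\mu_F(dv)}{(u-v)^2},\qquad u>0,
\]
for a constant $c_F\ge0$ and a positive measure $\mu_F$. So $F$ is concave on $(0,\infty)$, and $F'(1)\le F'(u)\le F(1)/u$ for $u\le1$. This proves the first assertion.

Now let $\kappa<4$, and let $\Psi$ be the inverse of $\Phi$ on $(0,\infty)$. It is convex. The variables $\log(\Psi'(e^{k+1})/\Psi'(e^k))$, $k\in\bZ$, are nonnegative and do not depend on the choice of $\Phi$. They form a stationary sequence, by the scale invariance of $\eta$. By Birkhoff's theorem, their forward and backward averages converge almost surely to the same, possibly random, limit $q\in[0,\infty]$. Since $\Psi'$ is monotone,
\begin{equation}\label{eq:q}
\frac{\log\Psi'(x)}{\log x}\to q\qquad\text{both as }x\to0\text{ and as }x\to\infty.
\end{equation}

We identify $q$ by a standard Bessel process computation. The map $\psi_1$ in the proof of Lemma~\ref{lem:transfer} is conformal near $0$, and $f_1=\psi_1\circ\Psi$ on $(0,\infty)$. So both $f_1(x)$ and $f_1'(x)/\Psi'(x)$ have positive finite limits as $x\downarrow0$. For $x>0$, let $T:=\int_0^1f_t(x)^{-2}\,dt$. It\^o's formula and a time change give
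\[
\log f_1'(x)=-2T,\qquad \log\frac{f_1(x)}x=\Big(2-\frac\kappa2\Big)T+\sqrt\kappa\,\wh B_T,
\]
where $\wh B$ is a standard Brownian motion that depends on $x$. As $x\downarrow0$, the left side of the second equation is $\log(1/x)+O(1)$ almost surely. This forces $T\to\infty$ in probability. Then $\wh B_T/T\to0$ in probability, by the strong law for Brownian motion. Hence $T/\log(1/x)\to2/(4-\kappa)$ in probability, and $q=4/(4-\kappa)$ almost surely.

Integrating \eqref{eq:q} gives $\Psi(x)=x^{1+q+o(1)}$ at $0$ and at $\infty$. With $\gamma:=1/(1+q)=(4-\kappa)/(8-\kappa)$, it follows that $\Phi(u)=u^{\gamma+o(1)}$ and $\Phi'(u)=u^{\gamma-1+o(1)}$ at $0$ and at $\infty$. Therefore also
\[
\wh\Phi'(u)=\frac{\Phi'(1/u)}{u^2\,\Phi(1/u)^2}=u^{\gamma-1+o(1)}\qquad\text{as }u\downarrow0.
\]
So both exponents equal $1-\gamma=4/(8-\kappa)$.
\end{proof}

\end{document}
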